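\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Ltheorem}{Theorem}
\renewcommand{\theLtheorem}{\Alph{Ltheorem}}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newenvironment{restate}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}
\newlist{alist}{enumerate}{1}
\setlist[alist]{label={\rm(\alph*)},nosep}
\newlist{rlist}{enumerate}{1}
\setlist[rlist]{label={\rm(\roman*)},nosep}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cc}{\mathfrak{c}}

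\title{The rigid subgroup of a pseudocompact abelian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The metrizable subgroups of the form $nG$ of a pseudocompact abelian group $G$ generate a compact subgroup $R(G)$. It is unaffected by passing to a finer pseudocompact group topology or to a dense pseudocompact subgroup. We prove in ZFC that it is the only part of $G$ that is rigid in this way:
\begin{alist}
\item finitely many dense pseudocompact subgroups of $G$ intersect exactly in $R(G)$;
\item the supremum of the pseudocompact refinements of $G$ is the finest precompact group topology that leaves $R(G)$ unchanged;
\item in a suitable pseudocompact refinement, every compact set is covered by finitely many cosets of $R(G)$.
\end{alist}
We deduce the conjecture of Comfort and van Mill that the Bohr topology is the supremum of the pseudocompact group topologies whenever one exists. We also characterize the groups that have a pseudocompact refinement without non-trivial quasi-convex null sequences, and determine the weights of the pseudocompact refinements.
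\end{abstract}

\section{Introduction}

This paper starts from the work of Dikranjan and Luk\'acs on quasi-convex null sequences in compact-like groups (cf.~\cite{DL2}). Its aim is to determine which features of a pseudocompact abelian group can be removed without losing pseudocompactness.

All groups below are abelian, and all group topologies are Hausdorff. A \emph{character} is a homomorphism into $\T:=\mathbb{R}/\Z$, not necessarily continuous. We write $\T_+$ for the image of $[-\frac14,\frac14]$ in $\T$.

\begin{definition} Let $G$ be a topological group.
\begin{alist}
\item $G$ is \emph{precompact} if it is a subgroup of a compact group. The finest precompact group topology on $G$ is its \emph{Bohr topology}.
\item $G$ is \emph{pseudocompact} if it carries no unbounded continuous real function. A \emph{pseudocompact refinement} of $G$ is a pseudocompact group topology containing the given one.
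\item $G$ is \emph{reflexive} if the evaluation map into its Pontryagin bidual is a topological isomorphism.
\item $S\subseteq G$ is \emph{quasi-convex} if for every $x\notin S$ there is a continuous character $\chi$ with $\chi(S)\subseteq\T_+$ and $\chi(x)\notin\T_+$. A \emph{non-trivial quasi-convex null sequence} is a sequence $x_n\to0$ for which $\{0\}\cup\{\pm x_n\mid n\in\N\}$ is infinite and quasi-convex.
\end{alist}
\end{definition}

For compact groups, the existence of such sequences is an algebraic matter.

\begin{theorem}[{\cite[Theorem~A]{DL1}}]\label{thm:DL}
A compact abelian group $K$ has no non-trivial quasi-convex null sequences if and only if $2K$ or $3K$ is finite.
\end{theorem}

Dikranjan and Luk\'acs extended this criterion to $\omega$-bounded and to totally minimal groups, and showed by examples that it fails for pseudocompact groups (cf.~\cite[Theorems~A and~E]{DL2}). This leads one to ask which null sequences of a given pseudocompact group can be destroyed by refining its topology and, more generally, how far a pseudocompact group can be altered at all. The basic result is due to Comfort and van Mill, who settled the abelian case of questions going back to \cite{CRob82}.

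\begin{theorem}[{\cite{CvM07,CvM13}}]\label{thm:CvM}
Every non-metrizable pseudocompact abelian group has a proper dense pseudocompact subgroup and a proper pseudocompact refinement.
\end{theorem}

Theorem~\ref{thm:CvM} does not say which elements can be omitted or which characters can be made continuous. It cannot simply be iterated, because pseudocompactness may be lost at limit stages. There is also an evident obstruction.

\begin{definition}
A pseudocompact group $G$ is \emph{singular} if $nG$ is metrizable for some $n\geq1$ (cf.~\cite{DGB}). The \emph{rigid subgroup} $R(G)$ is $kG$, for the least such integer $k$, if $G$ is singular. Otherwise $R(G):=\{0\}$.
\end{definition}

\begin{examples}\mbox{}
\begin{alist}
\item $R(G)=G$ if and only if $G$ is metrizable.
\item $R(G)=\{0\}$ if $G$ is connected and non-metrizable.
\item $R(\Z_2^{\omega_1}\times\T)=\{0\}\times\T$ and $R(\Z_2^{\omega_1}\times\Z_4^\omega)=\{0\}\times2\Z_4^\omega$.
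\end{alist}
\end{examples}

The subgroup $R(G)$ is compact and metrizable, lies in every dense pseudocompact subgroup, and has the same topology in every pseudocompact refinement (Lemma~\ref{lem:R}). Our first two results show that there is no other obstruction. Each contains one half of Theorem~\ref{thm:CvM}.

\begin{Ltheorem}\label{A}
Every pseudocompact abelian group $G$ has finitely many dense pseudocompact subgroups whose intersection is $R(G)$.
\end{Ltheorem}

\begin{Ltheorem}\label{B}
For every character $\chi$ of a pseudocompact abelian group $G$, the following are equivalent:
\begin{rlist}
\item $\chi$ is continuous in the supremum of all pseudocompact refinements of $G$;
\item $\chi$ is continuous on $R(G)$.
\end{rlist}
\end{Ltheorem}

For non-metrizable compact connected groups, Itzkowitz and Shakhmatov found large families of dense pseudocompact subgroups with pairwise trivial intersections (cf.~\cite{IS}). In Theorem~\ref{A}, by contrast, the weight may exceed the size of the group, so the $G_\delta$-sets cannot be treated one at a time in a recursion of length $|G|$.

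Theorem~\ref{B} leads to a proof of a conjecture of Comfort and van Mill \cite{CvM08}. They verified it under several additional hypotheses, for instance when $G$ is torsion, when $|G|\leq2^\cc$, and when the free rank $r_0(G)$ satisfies $r_0(G)=|G|=|G|^\omega$.

\begin{Ltheorem}\label{C}
If an abelian group admits a pseudocompact group topology, then the supremum of its pseudocompact group topologies is its Bohr topology.
\end{Ltheorem}

Theorems~\ref{A}, \ref{B}, and~\ref{C} are proved in \S\ref{sec:sup}.

The supremum in Theorem~\ref{B} is in general not pseudocompact. Nevertheless, a single pseudocompact refinement removes every null sequence that can be removed.

\begin{Ltheorem}\label{D}
Every pseudocompact abelian group $G$ has a pseudocompact refinement in which every compact set is covered by finitely many cosets of $R(G)$. This refinement may be chosen to be reflexive.
\end{Ltheorem}

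The closest earlier result is due to Galindo and Macario \cite{GM}. When $|G|\leq2^{2^\cc}$, or under the Singular Cardinal Hypothesis, they constructed a pseudocompact topology without infinite compact sets on the underlying group of $G$. That topology need not be comparable with the given one.

Theorem~\ref{D} shows what remains of Theorem~\ref{thm:DL} for pseudocompact groups.

\begin{Ltheorem}\label{E}
For every pseudocompact abelian group $G$, the following are equivalent:
\begin{rlist}
\item some pseudocompact refinement of $G$ has no non-trivial quasi-convex null sequences;
\item $2R(G)$ or $3R(G)$ is finite.
\end{rlist}
Moreover, some pseudocompact refinement has no non-trivial convergent sequences if and only if $R(G)$ is finite.
\end{Ltheorem}

In Corollary~\ref{cor:P1}, we use this to determine the cardinals sought in \cite[Problem~1]{DL2}.

Comfort and Galindo found refinements of weight $2^{|G|}$ for non-metrizable compact groups and for certain torsion-free groups (cf.~\cite{CG}). Our last result gives all possible weights. Here $m(\theta)$ is the least size of a $G_\delta$-dense subset of $\{0,1\}^\theta$.

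\begin{Ltheorem}\label{F}
For every non-metrizable pseudocompact abelian group $G$ and every cardinal $\theta\geq w(G)$, the following are equivalent:
\begin{rlist}
\item $G$ has a pseudocompact refinement of weight $\theta$;
\item the underlying group of $G$ admits a pseudocompact group topology of weight $\theta$;
\item $m(\theta)\leq r_0(G)$, or $m(\theta)\leq|G/pG|$ for some prime $p$.
\end{rlist}
\end{Ltheorem}

Theorems~\ref{D}, \ref{E}, and~\ref{F} are proved in \S\ref{sec:seq}. All six results rest on \S\ref{sec:filt} and \S\ref{sec:blocks}, where the main new tool is a partition theorem for direct sums of cyclic groups (Theorem~\ref{thm:part}).

We close with two open problems. Our proof of Theorem~\ref{A} uses an ultrafilter and gives no bound on the number of subgroups.

\begin{problem}
Do two subgroups always suffice in Theorem~\ref{A}?
\end{problem}

\begin{problem}
Does Theorem~\ref{C} hold with ``countably compact'' in place of ``pseudocompact''?
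\end{problem}

\section{Preliminaries}

We collect here notation and known facts. For $t\in\N=\{0,1,\dots\}$, put $\Z_t:=\Z/t\Z$ and $G[t]:=\{x\in G\mid tx=0\}$. Thus $\Z_0=\Z$ and $\T[0]=\T$. We denote by $G^*$ the group of all characters of $G$, and by $\widehat G$ the subgroup of continuous ones. For $C\leq G^*$, let $C^\perp$ be its annihilator in $G$, and put
\[
\Lambda(G):=\{C^\perp\mid C\text{ is a countable subgroup of }\widehat G\}.
\]

\begin{theorem}[{\cite{CRoss64,CRoss66,CRob88,HM}}]\label{thm:basic}
Let $G$ be an abelian group.
\begin{alist}
\item Precompact group topologies on $G$ correspond bijectively, through their continuous characters, to the point-separating subgroups $H\leq G^*$. Suprema correspond to sums, the weight is $|H|$ if $G$ is infinite, and continuous characters of subgroups extend continuously to $G$.
\item Pseudocompact groups are precompact. The topology given by $H$ is pseudocompact if and only if the evaluation map $G\to C^*$ is onto for every countable $C\leq H$.
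\item A subgroup $D$ of a pseudocompact group $G$ is dense and pseudocompact if and only if $D+N=G$ for every $N\in\Lambda(G)$.
\item If $G$ is pseudocompact and $N\in\Lambda(G)$, then $N$ is pseudocompact, $\Lambda(N)\subseteq\Lambda(G)$, and $G/N$ is compact and metrizable.
\end{alist}
\end{theorem}

\begin{lemma}\label{lem:R}
Let $G$ be a pseudocompact group.
\begin{alist}
\item $nG$ is metrizable if and only if $nN=\{0\}$ for some $N\in\Lambda(G)$, and in that case $nG$ is compact.
\item If $G$ is singular, then the integers $n$ with $nG$ metrizable are the multiples of the least one.
\item The set of these integers, and the topological group $R(G)$, are the same for $G$, its pseudocompact refinements, and its dense pseudocompact subgroups.
\end{alist}
\end{lemma}

\begin{proof}
(a) If $nG$ is metrizable, then $n\widehat G$ is countable, and $G[n]=(n\widehat G)^\perp\in\Lambda(G)$. If $nN=\{0\}$, then $nG$ is a continuous image of the compact metrizable group $G/N$.

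(b) If $nN=n'N'=\{0\}$, then $\gcd(n,n')$ annihilates $N\cap N'$.

(c) Refining the topology enlarges $\Lambda(G)$. Hence, if $nG$ is metrizable in either topology, then by (a) it is compact and metrizable in the finer one, and the two topologies agree on it. Let $D$ be a dense pseudocompact subgroup. If $nG$ or $nD$ is metrizable, then $nD$ is compact by (a). Being dense in $nG$, it equals $nG$.
\end{proof}

A subset of a product is \emph{$\omega$-dense} if it projects onto every countable subproduct. All our refinements come from the next lemma.

\begin{lemma}\label{lem:add}
Let $G$ be pseudocompact, and let $\chi=(\chi_\alpha)_{\alpha<\theta}\colon G\to\T[t]^\theta$ be a homomorphism such that $\chi(N)$ is $\omega$-dense for every $N\in\Lambda(G)$. Then $\widehat G+\langle\chi_\alpha\mid\alpha<\theta\rangle$ is isomorphic to $\widehat G\oplus\Z_t^{(\theta)}$, and it defines a pseudocompact refinement of $G$.
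\end{lemma}

\begin{proof}
Let $C\leq\widehat G$ and $A\subseteq\theta$ be countable. The map $G\to C^*\times\T[t]^A$ is onto, because $G$ maps onto $C^*$ and $C^\perp$ maps onto $\T[t]^A$. Thus the natural map $C\oplus\Z_t^{(A)}\to G^*$ is injective, and every character of its image is an evaluation. Every countable subgroup of the enlarged group lies in such an image, so Theorem~\ref{thm:basic}(b) applies.
\end{proof}

We turn to cardinal estimates. The function $m$ is monotone on infinite cardinals, and $m(\omega)=\cc$. A product of at most $\sigma$ non-empty sets of size at most $\cc$ is a coordinatewise image of $(\{0,1\}^\N)^\sigma$, and so it has an $\omega$-dense subset of size at most $m(\sigma)$.

\begin{theorem}\label{thm:card}
Let $G$ be an infinite pseudocompact group.
\begin{alist}
\item {\rm(\cite{CEG,CRob85})} $m(w(G))\leq|G|\leq2^{w(G)}$, and $m(2^\sigma)\leq\sigma^\omega$ for every infinite $\sigma$.
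\item {\rm(\cite[7.4]{CRob88})} If $G$ is torsion, then $nG=\{0\}$ for some $n\geq1$.
\item {\rm(\cite[Theorem~1.18]{DGB})} If $G$ is not torsion and $\sigma=\min_{n\geq1}w(nG)$, then $\cc\leq m(\sigma)\leq r_0(G)$.
\end{alist}
\end{theorem}

\begin{lemma}\label{lem:theta}
If $\sigma$ is infinite and $m(\sigma)\leq\kappa\leq2^\sigma$, then $m((\kappa\sigma)^\omega)\leq\kappa$.
\end{lemma}

\begin{proof}
If $\sigma^\omega<\kappa$, then $m((\kappa\sigma)^\omega)\leq m(2^\sigma)\leq\sigma^\omega<\kappa$. Otherwise $(\kappa\sigma)^\omega=\sigma^\omega$, and it suffices to show that $m(\sigma^\omega)\leq m(\sigma)$.

Let $T$ be the set of finite sequences in $\sigma$, and choose an $\omega$-dense set $\mathcal D\subseteq\N^T$ of size at most $m(\sigma)$. For $d\in\mathcal D$, define $\bar d\colon\sigma^\N\to\N^\N$ by $\bar d(b):=(d(b|_n))_{n\in\N}$. If $A\subseteq\sigma^\N$ is countable, then some $d\in\mathcal D$ is injective on the initial segments of the members of $A$, and so $\bar d$ is injective on $A$. Therefore the functions $1_S\circ\bar d$, with $d\in\mathcal D$ and $S\subseteq\N^\N$ countable, form an $\omega$-dense subset of $\{0,1\}^{\sigma^\N}$. Its size is at most $\cc\cdot m(\sigma)=m(\sigma)$.
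\end{proof}

\section{Filtered direct sums of cyclic groups}\label{sec:filt}

This section is purely algebraic. We isolate the properties of $\Lambda(G)$ that pass to abstract homomorphic images.

\begin{definition}
Let $I$ be a poset in which every countable subset has an upper bound. A \emph{filtration} of a group $E$ is a family $(N_i)_{i\in I}$ of subgroups of index at most $\cc$ such that:
\begin{rlist}
\item $N_j\subseteq N_i$ whenever $i\leq j$;
\item if $i_0\leq i_1\leq\cdots$ and $x_{n+1}\in x_n+N_{i_n}$ for all $n$, then the cosets $x_n+N_{i_n}$ have a common point.
\end{rlist}
A subgroup $A\leq E$ is \emph{dense in $N_i$} if $N_i\subseteq A+N_j$ for every $j$. It is \emph{thick} if it is dense in some $N_i$.
\end{definition}

A subgroup that is dense in $N_i$ is also dense in $N_j$ for every $j\geq i$.

\begin{lemma}\label{lem:perm}\mbox{}
\begin{alist}
\item If $G$ is pseudocompact, then $\Lambda(G)$, indexed by the countable subgroups of $\widehat G$, is a filtration of $G$.
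\item If $(N_i)$ is a filtration of $E$ and $\varphi$ is a homomorphism defined on $E$, then $(\varphi(N_i))$ is a filtration of $\varphi(E)$.
\item If $(N_i)$ is a filtration of $E$ and $A$ is dense in $N_{i'}$, then $(A\cap N_i)_{i\geq i'}$ is a filtration of $A$.
\end{alist}
\end{lemma}

\begin{proof}
Only condition (ii) needs an argument.

(a) If $C_n$ increases and $x_{n+1}-x_n\in C_n^\perp$, then the evaluations at $x_n$ on $C_n$ combine to a character of $\bigcup_nC_n$. By Theorem~\ref{thm:basic}(b), this is the evaluation at some $x$, which lies in every $x_n+C_n^\perp$.

(b) Suppose that $y_{n+1}-y_n=\varphi(u_n)$ with $u_n\in N_{i_n}$. If $x$ lies in all the cosets $u_0+\dots+u_{n-1}+N_{i_n}$, then $y_0+\varphi(x)$ lies in all the cosets $y_n+\varphi(N_{i_n})$.

(c) Let $x_n\in A$, let $x\in E$ lie in all the cosets $x_n+N_{i_n}$, and let $j$ bound the $i_n$. Since $x-x_0\in N_{i'}\subseteq A+N_j$, there is $y\in A$ with $y-x\in N_j$. Then $y-x_n\in A\cap N_{i_n}$ for every $n$.
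\end{proof}

For the rest of the section, $(N_i)$ is a filtration of $E$.

\begin{lemma}\label{lem:fusion}
Let $i_0\leq i_1\leq\dots\leq j$, and let $A_n$ be subgroups such that $N_{i_n}\not\subseteq A_n+N_{i_{n+1}}$ for every $n$. Then:
\begin{alist}
\item $E\neq\bigcup_nA_n$;
\item $N_{i_0}$ has $\cc$ elements that are pairwise incongruent modulo $N_j+\bigcap_nA_n$.
\end{alist}
\end{lemma}

\begin{proof}
Pick $u_n\in N_{i_n}\setminus(A_n+N_{i_{n+1}})$. For $\varepsilon\in\{0,1\}^\N$, choose a common point $x_\varepsilon$ of the cosets $\sum_{k<n}\varepsilon_ku_k+N_{i_n}$.

(a) Given $\varepsilon_0,\dots,\varepsilon_{n-1}$, at least one value of $\varepsilon_n$ puts $\sum_{k\leq n}\varepsilon_ku_k$ outside $A_n+N_{i_{n+1}}$. If $\varepsilon$ is chosen recursively in this way, then $x_\varepsilon$ lies in no $A_n$.

(b) If $\varepsilon$ and $\varepsilon'$ first differ at $n$, then $x_\varepsilon-x_{\varepsilon'}\in\pm u_n+N_{i_{n+1}}$. This coset is disjoint from $A_n+N_{i_{n+1}}$, which contains $A_n+N_j$.
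\end{proof}

Part (a) of the next corollary is the Baire-type lemma used by Comfort and van Mill in \cite{CvM07}.

\begin{corollary}\label{cor:baire}\mbox{}
\begin{alist}
\item If $E$ is a union of countably many subgroups, then one of them is thick.
\item Let $\mathcal A$ be a family of subgroups such that every countable subfamily has an intersection of countable index. Then there is $i$ such that all members of $\mathcal A$ are dense in $N_i$.
\item If $A$ is not thick, then for every $i$ there is $j\geq i$ such that $N_i$ has $\cc$ elements that are pairwise incongruent modulo $A+N_j$.
\end{alist}
\end{corollary}

\begin{proof}
If a subgroup $A$ is not dense in $N_i$, then $N_i\not\subseteq A+N_j$ for some $j\geq i$. Thus, if (a) or (b) fails, one recursively obtains sequences $(i_n)$ and $(A_n)$ that contradict the corresponding part of Lemma~\ref{lem:fusion}. For (c), apply Lemma~\ref{lem:fusion}(b) with $i_0=i$ and $A_n=A$.
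\end{proof}

From now on, $E=\bigoplus_{x\in X}\langle b_x\rangle$ is a direct sum of cyclic groups. For $Y\subseteq X$, let $\pi_Y$ be the projection onto the coordinates in $Y$, and put $E_Y:=\ker\pi_Y$. We call $Y$ \emph{thin} if $E_Y$ is thick.

\begin{theorem}\label{thm:part}
$X$ is a union of finitely many thin sets.
\end{theorem}

\begin{proof}
Suppose not. Then there is an ultrafilter $\mathcal U$ on $X$ that contains the complement of every thin set, and so has no thin member.

If sets $V_n\in\mathcal U$ decrease to the empty set, then $E=\bigcup_nE_{V_n}$, since supports are finite. By Corollary~\ref{cor:baire}(a), some $V_n$ is thin, which is impossible. Hence $\mathcal U$ is closed under countable intersections. It follows that every map from $X$ into $\{0,1\}^\N$, or into any set of size at most $\cc$, is constant on a member of $\mathcal U$.

We construct decreasing sets $U_n\in\mathcal U$ and increasing indices $i_n$, starting with $U_0=X$ and any $i_0$. Since $U_n$ is not thin, Corollary~\ref{cor:baire}(c) gives $i_{n+1}\geq i_n$ such that $N_{i_n}$ meets uncountably many cosets of $E_{U_n}+N_{i_{n+1}}$. As $|E/N_{i_{n+1}}|\leq\cc$, there is $U_{n+1}\subseteq U_n$ in $\mathcal U$ such that all $b_x$ with $x\in U_{n+1}$ lie in one coset $c_n+N_{i_{n+1}}$.

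Put $Y_n:=U_n\setminus U_{n+1}$. Then
\[
E_{Y_n}+N_{i_{n+1}}\subseteq\langle c_n\rangle+E_{U_n}+N_{i_{n+1}}.
\]
The right side is a union of countably many cosets of $E_{U_n}+N_{i_{n+1}}$, so it does not contain $N_{i_n}$. By Lemma~\ref{lem:fusion}(a), $E\neq\bigcup_nE_{Y_n}$. This is absurd, because the $Y_n$ are pairwise disjoint and supports are finite.
\end{proof}

A \emph{type} is an integer $t$ that is either $0$ or a power $p^a>1$ of a prime. We put $s:=1$ in the first case and $s:=t/p$ in the second. In the remainder of this section, we assume that $E$ is free if $t=0$, that $tE=\{0\}$ otherwise, and that
\begin{equation}\label{eq:size}
|sN_i|=|X|=\kappa\geq\cc\quad\text{for every }i\in I.
\end{equation}
We call $Z\subseteq X$ \emph{large} if $|s\pi_Z(N_i)|=\kappa$ for every $i$. By \eqref{eq:size}, $X$ is large. Supersets of large sets are large.

\begin{lemma}\label{lem:large}\mbox{}
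\begin{alist}
\item If $Z$ is large, then every $N_i$ contains $\kappa$ elements $u$ with pairwise disjoint supports and $s\pi_Z(u)\neq0$.
\item Every large set is a union of two disjoint large sets.
\item Some set is both large and thin.
\end{alist}
\end{lemma}

\begin{proof}
(a) Suppose that fewer than $\kappa$ elements have been chosen, and let $Y$ be the union of their supports. Then $N_i\cap E_Y$ has index less than $\kappa$ in $N_i$. Hence $s\pi_Z(N_i\cap E_Y)\neq\{0\}$, and the recursion continues.

(b) If $\kappa>\cc$, then $Z$ is large exactly when $sb_x\neq0$ for $\kappa$ many $x\in Z$, because each $N_i$ has index at most $\cc$. The statement is then clear.

For $\kappa=\cc$, we adapt an argument from \cite{CvM07}. Let $Z_n$ be pairwise disjoint sets that are not large, and choose $j$ with $|s\pi_{Z_n}(N_j)|<\cc$ for all $n$. Then $s\pi_{\bigcup Z_n}(N_j)\subseteq\bigoplus_ns\pi_{Z_n}(N_j)$, and this group has size less than $\cc$, since $\operatorname{cf}\cc>\omega$. So the sets that are not large form a $\sigma$-ideal, which contains all singletons. If a large set could not be split, then its large subsets would form a non-principal countably complete ultrafilter on a set of size at most $\cc$. No such ultrafilter exists.

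(c) By (b), there are pairwise disjoint large sets $Z_n$, $n\in\N$. Since $E=\bigcup_nE_{Z_n}$, one of them is thin by Corollary~\ref{cor:baire}(a).
\end{proof}

Injective $\Z_0$-modules are the divisible groups. For $t\neq0$, direct sums and products of copies of $\Z_t$ are injective $\Z_t$-modules. In particular, $\T[t]^\theta$ is an injective $\Z_t$-module for every type $t$.

\begin{proposition}\label{prop:generic}
Let $\Delta$ be an injective $\Z_t$-module, and let $P\subseteq\Delta$ satisfy $0<|P|\leq\kappa$. There are a homomorphism $h\colon E\to\Delta$ and a finite partition $\mathcal Y$ of $X$ such that
\[
P\subseteq h(N_i\cap E_Y)
\]
for every $i\in I$ and every $Y\subseteq X$ that is countable or belongs to $\mathcal Y$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Choose a large thin set $Z$, with $E_Z$ dense in $N_{i_0}$. By Lemma~\ref{lem:perm}(c), $(E_Z\cap N_i)_{i\geq i_0}$ is a filtration of $E_Z=\bigoplus_{x\notin Z}\langle b_x\rangle$. Apply Corollary~\ref{cor:baire}(b) and Theorem~\ref{thm:part} to this filtration. We obtain $i_1\geq i_0$ and a finite cover $\mathcal Y_0$ of $X$ such that $E_{Y\cup Z}$ is dense in $E_Z\cap N_{i_1}$ whenever $Y$ is countable or $Y\in\mathcal Y_0$. For $j\geq i_1$, one has $N_{i_1}=(E_Z\cap N_{i_1})+N_j$. Hence
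\begin{equation}\label{eq:dense}
N_{i_1}\subseteq E_{Y\cup Z}+N_j\quad\text{for every }j
\end{equation}
holds for all these sets $Y$, and therefore also for their subsets.

\emph{Step 2.} By Lemma~\ref{lem:large}(a), there are $u_{\xi,\eta}\in N_{i_1}$, for $\xi<\kappa$ and $\eta<\omega_1$, with pairwise disjoint supports and $s\pi_Z(u_{\xi,\eta})\neq0$. The elements $\pi_Z(u_{\xi,\eta})$ then form a basis of a free $\Z_t$-submodule of $E$. List $P=\{d_\xi\mid\xi<\kappa\}$, allowing repetitions. By injectivity, there is $\psi\colon E\to\Delta$ with $\psi\pi_Z(u_{\xi,\eta})=d_\xi$ for all $\xi,\eta$. Put $h:=\psi\pi_Z$.

Let $S$ be the union of the supports of the elements $u_{\xi,0}$. Let $\mathcal Y$ be a finite partition of $X$ that refines both $\mathcal Y_0$ and $\{S,X\setminus S\}$.

\emph{Step 3.} Let $Y$ be countable or a member of $\mathcal Y$, and fix $\xi$ and $i$. There is $\eta$ such that $u:=u_{\xi,\eta}$ lies in $E_Y$. Indeed, a countable set meets only countably many supports; if $Y\subseteq S$, take $\eta=1$; and if $Y\cap S=\emptyset$, take $\eta=0$. By \eqref{eq:dense}, $u=w+v$ with $w\in E_{Y\cup Z}$ and $v\in N_i$. Then $v\in N_i\cap E_Y$ and $\pi_Z(v)=\pi_Z(u)$, so $h(v)=d_\xi$.
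\end{proof}

\section{Blocks of a pseudocompact group}\label{sec:blocks}

We now show that, modulo its rigid subgroup, a pseudocompact group $G$ is described by finitely many groups of the kind studied in \S\ref{sec:filt}. Put $\D_0:=\Q$, and $\D_t:=\Z_t$ for the other types.

\begin{definition}
A \emph{block} of $G$ of type $t$ is a pair of homomorphisms $f\colon G\to\D_t^{(X)}$ and $g\colon G\to W$, where $W$ is divisible and $W=\{0\}$ if $t\neq0$, with the following property. There are non-zero elements $b_x$ of the coordinate summands of $\D_t^{(X)}$ and a filtration $(N_i)$ of $\bigoplus_x\langle b_x\rangle$ such that:
\begin{rlist}
\item $|sN_i|=|X|\geq\cc$ for every $i$;
\item for every $N\in\Lambda(G)$, the group $f(N\cap\ker g)$ contains some $N_i$.
\end{rlist}
The \emph{rank} of the block is $|X|$. For $Y\subseteq X$, we put $G_Y:=\ker(\pi_Yf)\cap\ker g$, and we call $G_X$ the \emph{kernel} of the block.
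\end{definition}

\begin{lemma}\label{lem:block}
Let $(f,g)$ be a block of type $t$ and rank $\kappa$, let $\Delta$ be an injective $\Z_t$-module, and let $P\subseteq\Delta$ satisfy $0<|P|\leq\kappa$. There are a homomorphism $h\colon\D_t^{(X)}\to\Delta$ and a finite partition $\mathcal Y$ of $X$ such that $P\subseteq hf(N\cap G_Y)$ for every $N\in\Lambda(G)$ and every $Y$ that is countable or belongs to $\mathcal Y$.
\end{lemma}

\begin{proof}
Extend the homomorphism of Proposition~\ref{prop:generic} to $\D_t^{(X)}$ by injectivity. If $N_i\subseteq f(N\cap\ker g)$, then $N_i\cap E_Y\subseteq f(N\cap G_Y)$.
\end{proof}

Blocks of non-zero type come from the quotients $G/kG$, and are related to the dominant ranks of \cite{GM}. Fix $k\geq1$, and write $G/kG=\bigoplus_uC_u$, where $u>1$ runs over the prime powers dividing $k$ and $C_u$ is a direct sum of copies of $\Z_u$. For such a prime power $t$, let
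\[
q_t\colon G\longrightarrow Q_t:=\bigoplus\{C_u\mid u\text{ divides }t\text{ and }|C_u|\leq|C_t|\}
\]
be the projection. Put $d_t:=k's$, where $k'$ is the largest divisor of $k$ coprime to $t$. We call $t$ \emph{leading} if $C_t$ is infinite and $|C_t|>|C_u|$ for every proper multiple $u$ of $t$.

\begin{lemma}\label{lem:bounded}\mbox{}
\begin{alist}
\item Every infinite $C_u$ is a summand of $Q_t$ for some leading $t$.
\item If $t$ is leading, then $|Q_t|=|sQ_t|=|C_t|=|d_tG/kG|$.
\item If $t$ is leading and $|sq_t(N)|\geq\cc$ for all $N\in\Lambda(G)$, then $q_t$ defines a block of type $t$ and rank $|C_t|$ with kernel $\ker q_t$. The second hypothesis holds whenever $|C_t|>\cc$.
\end{alist}
\end{lemma}

\begin{proof}
(a) Among the multiples $t$ of $u$ for which $|C_t|$ is maximal, take the largest.

(b) One has $sQ_t=sC_t$ and $d_tG/kG=\bigoplus_{t\mid u}sC_u$.

(c) Embed each cyclic summand of $Q_t$ into a copy of $\Z_t$, and use the filtration $(q_t(N))_{N\in\Lambda(G)}$ given by Lemma~\ref{lem:perm}. The group $sq_t(N)$ has index at most $\cc$ in $sQ_t$. Hence it has size $|C_t|$ if $|C_t|>\cc$. If $|C_t|=\cc$, this holds by hypothesis.
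\end{proof}

The block of type $0$ comes from the following lemma.

\begin{lemma}\label{lem:free}
Let $G$ be non-singular, and put $\kappa:=r_0(G)$. Then $\kappa\geq\cc$, and:
\begin{alist}
\item $G$ has a free subgroup $E$ of rank $\kappa$ with a filtration $(N_i)$ such that $|N_i|=\kappa$ for all $i$, and every member of $\Lambda(G)$ contains some $N_i$;
\item $G$ has a dense pseudocompact subgroup $D$ with $|nD|=r_0(D)$ for some $n\geq1$.
\end{alist}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:R}(a), no $N\in\Lambda(G)$ has finite exponent. So $r_0(N)\geq\cc$ by Theorem~\ref{thm:card}. Since $|G/N|\leq\cc$, it follows that $r_0(N)=\kappa$.

Let $F$ be a free subgroup with $G/F$ torsion, and put $F_n:=\{x\in G\mid nx\in F\}$ for $n\geq1$. By Corollary~\ref{cor:baire}(a), some $F_n$ is dense in some $N'\in\Lambda(G)$, in the sense of \S\ref{sec:filt}.

(a) The group $E:=nF_n$ lies between $nF$ and $F$, so it is free of rank $\kappa$. By Lemma~\ref{lem:perm}, the groups $n(F_n\cap N)$, with $N\in\Lambda(G)$ and $N\subseteq N'$, form a filtration of $E$. Each of them is contained in $N$ and contains $n(F\cap N)$, which has size $\kappa$.

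(b) Choose a subgroup $S$ with $|S|\leq\cc$ and $S+N'=G$, and put $D:=F_n+S$. Then $D+N=G$ for every $N\in\Lambda(G)$, and $nF\subseteq nD\subseteq F+nS$.
\end{proof}

\begin{proposition}\label{prop:dec}
Every pseudocompact group $G$ has a finite family of blocks whose kernels intersect in $R(G)$, and such that:
\begin{alist}
\item for each block, with rank $\kappa$, there is an infinite $\sigma$ with $m(\sigma)\leq\kappa\leq2^\sigma$ and $|W|\leq2^\sigma$;
\item the blocks of non-zero type remain blocks in every pseudocompact refinement of $G$;
\item there is no block of type $0$ if $G$ is singular; otherwise there is exactly one, its rank is $r_0(G)$, and $|W|\leq\min_{n\geq1}|nG|$.
\end{alist}
\end{proposition}

\begin{proof}
\emph{Case 1: $G$ is singular.} Let $k$ be least with $kG$ metrizable. If $k=1$, take the empty family. Otherwise, let $p$ be a prime divisor of $k$, and let $t$ be the largest power of $p$ dividing $k$. Then $d_t=k/p$. For $N\in\Lambda(G)$, both $sq_t(N)$ and $(d_tN+kG)/kG$ are isomorphic to the projection of $sN$ to $C_t$.

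The group $(d_tN+kG)/kG$ is pseudocompact, being a continuous image of $N$. If it were finite, then $d_tN$ would lie in finitely many cosets of $kG$, and so be metrizable. By Lemma~\ref{lem:R}(a), $d_t$ would then annihilate a member of $\Lambda(N)\subseteq\Lambda(G)$. Thus $d_tG$ would be metrizable, contrary to the choice of $k$. Hence $|sq_t(N)|\geq\cc$ by Theorem~\ref{thm:card}(a).

It follows that $t$ is leading, that $|C_t|\geq\cc$, and that $|C_{t'}|>\cc$ for every other leading power $t'$ of $p$. Moreover, every finite $C_u$ with $u$ a power of $p$ is a summand of $Q_t$. By Lemma~\ref{lem:bounded}, the maps $q_t$, for all leading $t$, are blocks whose kernels intersect in $kG$.

Since $|kG|\leq\cc$, the rank of $q_t$ is $|d_tG|$. So (a) holds with $\sigma=w(d_tG)$, by Theorem~\ref{thm:card}(a). By Lemma~\ref{lem:R}(c), the integer $k$ is the same in every pseudocompact refinement. The same argument therefore gives (b).

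\emph{Case 2: $G$ is not singular.} Put $\kappa:=r_0(G)$, and choose $k$ such that $\lambda:=|kG|$ is minimal. Then $\lambda\geq\kappa\geq\cc$. Take the maps $q_t$ for the leading $t$ with $|C_t|>\lambda$. By Lemma~\ref{lem:bounded}(c), they are blocks in every pseudocompact topology on $G$. The rank of $q_t$ is $|d_tG|$, so they satisfy (a) as before. Let $S\supseteq kG$ be the intersection of their kernels. By Lemma~\ref{lem:bounded}(a), $S/kG$ is a sum of groups $C_u$ of size at most $\lambda$, and so $|S|=\lambda$.

Embed $S$ in a divisible group $S'$ of size $\lambda$, and extend the embedding to a homomorphism $\iota\colon G\to S'$. As $S\cap\ker\iota=\{0\}$ and $kG\subseteq S$, one has $k\ker\iota=\{0\}$. Take $E\cong\Z^{(X)}$ from Lemma~\ref{lem:free}(a), and extend this isomorphism to $f\colon G\to\Q^{(X)}$. Let $g\colon G\to W:=S'/\iota(E)$ be induced by $\iota$. Since $E\subseteq\ker g$, the pair $(f,g)$ is a block of type $0$ and rank $\kappa$, and $|W|\leq\lambda$.

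Suppose that $f(x)=0$ and $g(x)=0$. Then $x=y+z$ with $y\in E$ and $z\in\ker\iota$. Since $z$ is torsion, $f(y)=f(x)=0$, and so $y=0$. Thus the kernel of this block lies in $\ker\iota$, and it meets $S$ trivially.

Finally, for $\sigma:=\min_nw(nG)$, Theorem~\ref{thm:card} gives $m(\sigma)\leq\kappa\leq\lambda\leq2^\sigma$. So (a) holds for this block too.
\end{proof}

For these blocks, $G/R(G)$ embeds in the finite product of the groups $\D_t^{(X)}\times W$. Since characters extend from subgroups, we obtain the following.

\begin{corollary}\label{cor:sum}
Every character of $G$ that vanishes on $R(G)$ is a sum of characters $\varphi f+\psi g$, one for each block of Proposition~\ref{prop:dec}, where $\varphi\in(\D_t^{(X)})^*$ and $\psi\in W^*$. \qed
\end{corollary}

\section{Dense pseudocompact subgroups and suprema of pseudocompact topologies}\label{sec:sup}

\begin{restate}{A}
Every pseudocompact abelian group $G$ has finitely many dense pseudocompact subgroups whose intersection is $R(G)$.
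\end{restate}

\begin{restate}{B}
A character of a pseudocompact abelian group $G$ is continuous in the supremum of all pseudocompact refinements of $G$ if and only if it is continuous on $R(G)$.
\end{restate}

\begin{restate}{C}
If an abelian group admits a pseudocompact group topology, then the supremum of its pseudocompact group topologies is its Bohr topology.
\end{restate}

This section contains the proofs of these three results. The first two use the same device: a homomorphism that vanishes on $G_Y$ is written as the difference of two homomorphisms that are surjective on every member of $\Lambda(G)$.

\begin{proof}[Proof of Theorem~\ref{A}]
By Lemma~\ref{lem:R}(c), every dense pseudocompact subgroup contains $R(G)$, and we may replace $G$ with any such subgroup. So, by Lemma~\ref{lem:free}(b), we may assume that $G$ is singular or that $|nG|=r_0(G)$ for some $n$. Then each block $(f,g)$ of Proposition~\ref{prop:dec} satisfies $|W|\leq|X|$.

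Fix one of these blocks, and apply Lemma~\ref{lem:block} with $P=\Delta:=\D_t^{(X)}\times W$. For $Y\in\mathcal Y$, put $e_Y:=(\pi_Yf,g)\colon G\to\Delta$, so that $\ker e_Y=G_Y$. The maps $hf$ and $hf+e_Y$ agree on $G_Y$, and so both send every $N\in\Lambda(G)$ onto $\Delta$. Hence each of their kernels $D$ satisfies $D+N=G$ for all $N\in\Lambda(G)$. By Theorem~\ref{thm:basic}(c), these kernels are dense and pseudocompact. Their intersection lies in $\bigcap_{Y\in\mathcal Y}G_Y=G_X$.

Collecting these subgroups for all the blocks, together with $G$ itself, we obtain a finite family whose intersection is $R(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Theorem~\ref{thm:basic}(a), the continuous characters of the supremum form the group $H$ generated by the continuous characters of the individual refinements. By Lemma~\ref{lem:R}(c), they are all continuous on $R(G)$.

Conversely, let $\chi$ be continuous on $R(G)$. After subtracting a continuous extension of $\chi|_{R(G)}$, we may assume that $\chi$ vanishes on $R(G)$. By Corollary~\ref{cor:sum}, we may further assume that $\chi=\varphi f+\psi g$ for a block $(f,g)$ of some type $t$. Apply Lemma~\ref{lem:block} with $P=\Delta:=\T[t]$, and write
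\[
\chi=\psi g+\sum_{Y\in\mathcal Y}\varphi\pi_Yf.
\]
Each summand $e$ takes values in $\T[t]$ and vanishes on $G_Y$ for some $Y\in\mathcal Y$. Thus both $hf$ and $hf+e$ send every $N\in\Lambda(G)$ onto $\T[t]$. By Lemma~\ref{lem:add}, each of them is continuous in some pseudocompact refinement. Therefore $e\in H$, and hence $\chi\in H$.
\end{proof}

To deduce Theorem~\ref{C}, we need one topology with trivial rigid subgroup. We use the following structure results.

\begin{theorem}\label{thm:struct}\mbox{}
\begin{alist}
\item {\rm(\cite[Lemma~4.1]{GM})} Every abelian group has the form $B\oplus A$, where $B$ has finite exponent and $|nA|=|A|$ for all $n\geq1$.
\item {\rm(\cite[Theorem~6.2]{DS})} A group $B$ of finite exponent admits a pseudocompact group topology if and only if each $|nB|$ is finite or the size of a pseudocompact group.
\item {\rm(\cite[Theorem~7.1]{DS})} If $\sigma$ is uncountable and $m(\sigma)\leq r_0(A)\leq|A|\leq2^\sigma$, then $A$ admits a connected pseudocompact group topology of weight $\sigma$.
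\end{alist}
\end{theorem}

The next lemma also follows from the recent description of pseudocompact abelian groups by Dikranjan, Dorantes-Aldama, and Shakhmatov \cite{DDS}.

\begin{lemma}\label{lem:nonsing}
Every non-torsion pseudocompact group $G$ admits a pseudocompact group topology in which it is not singular.
\end{lemma}

\begin{proof}
We may assume that $kG$ is metrizable for some $k$. Then $r_0(G)=|kG|=\cc$. Write $G=B\oplus A$ as in Theorem~\ref{thm:struct}(a); then $|A|=|kA|\leq\cc$. Decompose $B$ into homocyclic components, and move those of size at most $\cc$ into $A$.

Now $r_0(A)=|A|=\cc=m(\omega_1)$, so $A$ has a connected pseudocompact topology of weight $\omega_1$. Each $nB$ is either trivial or of size greater than $\cc$, and in the latter case $|nB|=|nG|$. Hence $B$ has a pseudocompact topology as well. The product topology is pseudocompact (cf.~\cite{CRoss66}). Since the completion of $A$ is compact and connected, it is divisible, and so $nA$ is dense in $A$ for every $n\geq1$. Therefore no $nG$ is metrizable.
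\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The torsion case is proved in \cite{CvM08}. Otherwise, Lemma~\ref{lem:nonsing} gives a pseudocompact topology with $R(G)=\{0\}$. By Theorem~\ref{B}, every character is continuous in the supremum of its pseudocompact refinements. So this supremum is already the Bohr topology.
\end{proof}

\section{Null sequences and weights of pseudocompact refinements}\label{sec:seq}

\begin{restate}{D}
Every pseudocompact abelian group $G$ has a reflexive pseudocompact refinement in which every compact set is covered by finitely many cosets of $R(G)$.
\end{restate}

\begin{restate}{E}
A pseudocompact abelian group $G$ has a pseudocompact refinement without non-trivial quasi-convex null sequences if and only if $2R(G)$ or $3R(G)$ is finite. It has one without non-trivial convergent sequences if and only if $R(G)$ is finite.
\end{restate}

\begin{restate}{F}
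For a non-metrizable pseudocompact abelian group $G$ and $\theta\geq w(G)$, the following are equivalent:
\begin{rlist}
\item $G$ has a pseudocompact refinement of weight $\theta$;
\item the underlying group of $G$ admits a pseudocompact group topology of weight $\theta$;
\item $m(\theta)\leq r_0(G)$, or $m(\theta)\leq|G/pG|$ for some prime $p$.
\end{rlist}
\end{restate}

This section contains the proofs of the remaining three results. We begin with the facts from duality theory needed for Theorem~\ref{D}.

\begin{theorem}\label{thm:refl}\mbox{}
\begin{alist}
\item {\rm(\cite[Lemma~2.3 and Theorem~6.1]{GM}, \cite{ACDT})} Let $L$ be a pseudocompact group such that every character of every countable subgroup extends to a continuous character of $L$. Then $L$ is reflexive and has no infinite compact subsets.
\item {\rm(\cite{BCM})} If the continuous characters of $G$ separate points, $K$ is a compact subgroup, and $G/K$ is reflexive, then $G$ is reflexive.
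\end{alist}
\end{theorem}

The idea of prescribing characters on countable sets is taken from \cite{GM}, where it is traced back to Tkachenko. Lemma~\ref{lem:block} allows us to do so while keeping the given topology.

\begin{lemma}\label{lem:sharp}
Let $(f,g)$ be a block of $G$ that satisfies Proposition~\ref{prop:dec}(a). Then $G$ has a pseudocompact refinement in which every character $\varphi f+\psi g$ agrees, on any given countable subset of $G$, with a continuous character of the same form.
\end{lemma}

\begin{proof}
Put $\theta:=(\kappa\sigma)^\omega$. By Lemma~\ref{lem:theta}, $\Delta:=\T[t]^\theta$ has an $\omega$-dense subset $P$ of size at most $\kappa$. Let $h=(h_\alpha)_{\alpha<\theta}$ be given by Lemma~\ref{lem:block}.

The divisible group $W$ is a direct sum of at most $2^\sigma$ countable groups. So $W^*$, the product of their character groups, has an $\omega$-dense subset $\Omega$ of size at most $m(2^\sigma)\leq\theta$. There are at most $\theta$ triples $(Y,\varphi,\psi)$ with $Y\subseteq X$ countable, $\varphi\in(\D_t^{(Y)})^*$, and $\psi\in\Omega$. List them as $(Y_\alpha,\varphi_\alpha,\psi_\alpha)_{\alpha<\theta}$, allowing repetitions, and put
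\[
\chi_\alpha:=\varphi_\alpha\pi_{Y_\alpha}f+h_\alpha\pi_{X\setminus Y_\alpha}f+\psi_\alpha g\colon G\longrightarrow\T[t].
\]

Let $A\subseteq\theta$ be countable, and put $Y:=\bigcup_{\alpha\in A}Y_\alpha$. For $\alpha\in A$, the characters $\chi_\alpha$ and $h_\alpha f$ agree on $G_Y$. Since $P\subseteq hf(N\cap G_Y)$, the map $(\chi_\alpha)_{\alpha\in A}$ sends every $N\in\Lambda(G)$ onto $\T[t]^A$. By Lemma~\ref{lem:add}, there is a pseudocompact refinement in which all the $\chi_\alpha$ are continuous.

Given $\varphi f+\psi g$ and a countable set $S\subseteq G$, choose $\alpha$ such that $Y_\alpha$ contains the supports of the elements of $f(S)$, $\varphi_\alpha$ is the restriction of $\varphi$, and $\psi_\alpha$ agrees with $\psi$ on $g(S)$. Then $\chi_\alpha$ agrees with $\varphi f+\psi g$ on $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Apply Lemma~\ref{lem:sharp} successively to the finitely many blocks of Proposition~\ref{prop:dec}, beginning with the block of type $0$ if there is one. This is legitimate by Proposition~\ref{prop:dec}(b), and the conclusion of each step persists in finer topologies.

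In the resulting pseudocompact refinement, $R(G)$ is still compact. By Corollary~\ref{cor:sum}, every character of $G/R(G)$ agrees with a continuous one on any given countable subgroup. Thus Theorem~\ref{thm:refl}(a) applies to $G/R(G)$. Consequently, every compact subset of $G$ has finite image in $G/R(G)$, and $G$ is reflexive by Theorem~\ref{thm:refl}(b).
\end{proof}

For Theorem~\ref{E}, we need three results of Dikranjan and Luk\'acs. A group topology is \emph{minimal} if no strictly coarser Hausdorff group topology exists.

\begin{theorem}[{\cite[2.4, 3.2, 3.3]{DL2}}]\label{thm:DL2}
Let $G$ be precompact, and let $p\in\{2,3\}$.
\begin{alist}
\item A quasi-convex sequence in a closed subgroup of $G$ is quasi-convex in $G$.
\item If every null sequence of $G$ is eventually in $G[p]$, then $G$ has no non-trivial quasi-convex null sequences.
\item Every non-trivial pseudocompact group of exponent $p$ is topologically isomorphic to $pL$ for some minimal pseudocompact group $L$ of exponent $p^2$.
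\end{alist}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{E}]
In every pseudocompact refinement, $R(G)$ is the same compact metrizable group. If it is infinite, then it contains a non-trivial convergent sequence. If $2R(G)$ and $3R(G)$ are both infinite, then it contains a non-trivial quasi-convex null sequence by Theorem~\ref{thm:DL}. This sequence is quasi-convex in the refinement by Theorem~\ref{thm:DL2}(a).

Conversely, take the refinement of Theorem~\ref{D}. The image of a null sequence $\{x_n\}$ in $G/R(G)$ is finite and converges to $0$, so $x_n\in R(G)$ eventually. If $R(G)$ is finite, then $x_n=0$ eventually. If $pR(G)$ is finite for $p=2$ or $p=3$, then $px_n=0$ eventually, and Theorem~\ref{thm:DL2}(b) applies.
\end{proof}

\begin{corollary}\label{cor:P1}
Let $p\in\{2,3\}$, and let $\kappa$ be an infinite cardinal. There is a minimal pseudocompact group $L$ of exponent $p^2$, with $|pL|=\kappa$ and without non-trivial quasi-convex null sequences, if and only if $\kappa$ is the size of some pseudocompact group.
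\end{corollary}

\begin{proof}
The condition is necessary, because $pL$ is pseudocompact. If it holds, then $m(\sigma)\leq\kappa\leq2^\sigma$ for some infinite $\sigma$. Since $m(\omega_1)=m(\omega)$, we may take $\sigma$ uncountable. Choose an $\omega$-dense subgroup $D\leq\Z_p^\sigma$ of size $\kappa$. Then $R(D)=\{0\}$, so by Theorem~\ref{E} we may refine $D$ to have no non-trivial convergent sequences. Now apply parts (c) and (b) of Theorem~\ref{thm:DL2}.
\end{proof}

Problem~1 of \cite{DL2} asks whether such a group can consistently exist when $\kappa^\omega>\kappa$. It does exist for $\kappa=\aleph_\omega$ when $\cc<\aleph_\omega\leq2^\cc$, a case that can also be derived from \cite{GM}. Corollary~\ref{cor:P1} decides the question for every $\kappa$.

\begin{proof}[Proof of Theorem~\ref{F}]
(i) $\Rightarrow$ (ii) is trivial.

(ii) $\Rightarrow$ (iii): Let $H$ be the group of continuous characters of a pseudocompact topology of weight $\theta$, so that $|H|=\theta$. Suppose that $|H[p]|=\theta$ for some prime $p$. The image of $G$ in $H[p]^*$ is then a pseudocompact group of weight $\theta$ and exponent $p$. Hence $m(\theta)\leq|G/pG|$ by Theorem~\ref{thm:card}(a).

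Otherwise, $|H[n]|<\theta$ for every $n\geq1$, and so $w(nG)=|nH|=\theta$ in this topology. By Theorem~\ref{thm:card}(b) and (c), $m(\theta)\leq r_0(G)$.

(iii) $\Rightarrow$ (i): We first find a block of rank at least $m(\theta)$.
\begin{alist}
\item If $m(\theta)=\cc$, then any block will do. One exists by Proposition~\ref{prop:dec}, since $R(G)\neq G$.
\item If $\cc<m(\theta)\leq|G/pG|$, then the projection $G\to G/pG$ is such a block, by Lemma~\ref{lem:bounded}(c) with $k=p$.
\item If $\cc<m(\theta)\leq r_0(G)$, then $G$ is not singular, and we take its block of type $0$.
\end{alist}
Apply Lemma~\ref{lem:block} to this block, with $P$ an $\omega$-dense subset of $\Delta:=\T[t]^\theta$ of size at most $m(\theta)$. By Lemma~\ref{lem:add}, the map $hf$ yields a pseudocompact refinement of weight $|\widehat G\oplus\Z_t^{(\theta)}|=\theta$.
\end{proof}

\end{document}
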